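# Optimal strong-oracle query complexity of $k$-means and $k$-median with a noisy distance oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the weak–strong oracle model, the best known constant-factor algorithm for $k$-means makes $O(k^2\log^2 n)$ exact distance queries. We show that $O(k^2)$ queries suffice, which matches the known lower bound. For strong point queries we prove that the complexity is $\Theta(k\log k)$, improving both the upper and the lower bound. The bounds do not depend on $n$ or on the aspect ratio. The algorithms run in polynomial time and tolerate an adversary who sees all corrupted pairs.

## 1. Model and results

Fix constants $\delta\in(0,1/2)$ and $z\ge1$, and let $(X,d)$ be an unknown metric on $n$ points. We use the model of Bateni, Dharangutte, Jayaram and Wang [BDJW].

Each unordered pair is *corrupted* independently with probability $\delta$. An adversary sees $d$ and all corrupted pairs, but not the algorithm's coins. It then fixes a table $w$ that agrees with $d$ on uncorrupted pairs. A *weak query* reads an entry of $w$.

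The resource to be minimized is the number of strong queries, of which there are two kinds. An *edge query* returns one distance $d(x,y)$. *Point queries* reveal all distances among the points queried so far.

A solution is a map $a:X\to X$ with at most $k$ values, and its cost is $\sum_x d(x,a(x))^z$. Thus $z=2$ is $k$-means and $z=1$ is $k$-median. We write $\mathrm{OPT}$ for the optimal cost. Our proofs allow the optimal centers to lie in any metric space containing $X$.

### Previous work

Bateni et al. gave an $O(1)$-approximation with $O(k\log^2n)$ point queries. They also proved that any bounded approximation with success probability $1/2$ needs $\Omega(k^2)$ edge queries, or $\Omega(k)$ point queries.

The best previous upper bound is due to Pradhan, Bhattacharya and Jaiswal [PBJ, Theorem 1.1]. For fixed $\varepsilon$, they find $O(k\log n)$ centers of $k$-means cost at most $40(1+\varepsilon)\mathrm{OPT}$, and from these an $O(1)$-approximation, with constant probability. They make $O(k^2\log^2n)$ edge queries, which involve $O(k\log n)$ points.

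Braverman et al. [B+] construct coresets with $\mathrm{poly}(k,\log n,1/\varepsilon)$ strong queries. For $k$-center, Friggstad, Jamshidian and Vakilian [FJV] use $O(k\log n\log\log n)$ point queries. They prove that $\Omega(k\log(n/k))$ are needed by *row-local* algorithms, which assign a point according to its weak distances to the strongly queried points. They also observe that their hard instance becomes easy if unqueried points are compared with each other. Our algorithms make such comparisons.

### New results

**Theorem 1.** A randomized polynomial-time algorithm makes $O(k^2)$ strong edge queries and outputs an $O(1)$-approximate solution with probability at least $0.99$.

**Theorem 2.** Fix $\varepsilon>0$ and let $k\ge2$. A randomized polynomial-time algorithm makes $O(k\log k)$ strong point queries and, with probability at least $0.99$, outputs both

- an assignment to $O(k\log k)$ centers of cost at most $(6^z+\varepsilon)\mathrm{OPT}$, and
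- an $O(1)$-approximate solution with $k$ centers.

**Theorem 3.** Let $k$ be large, $n\ge k\ln k$, and $\alpha\ge1$ arbitrary. Every algorithm that is $\alpha$-approximate with probability at least $1/2$ makes $\Omega(k\log k)$ strong point queries, regardless of its running time and its number of weak queries.

| $k$-means | Previous | This paper |
|---|---|---|
| Edge queries | $\Omega(k^2)$ and $O(k^2\log^2n)$ | $\Theta(k^2)$ |
| Point queries | $\Omega(k)$ and $O(k\log n)$ | $\Theta(k\log k)$ |
| Bicriteria solution | $O(k\log n)$ centers, ratio $40+\varepsilon$ | $O(k\log k)$ centers, ratio $36+\varepsilon$ |

As in [FJV], we treat weak queries as free. Our algorithms may read all of $w$, whereas [PBJ] reads $O(nk\log n)$ entries. We claim no new upper bound for $k$-center.

### Approach

As in [BDJW], we estimate $d(x,c)$ by the median weak distance from $x$ to a set of witnesses near $c$. When the number of witnesses does not grow with $n$, this estimate is wrong for many $x$, possibly by an unbounded amount. Section 3 uses weak queries alone to make the total effect of these errors negligible. Section 5 then finds each witness set with $O(k)$ edge queries, using the witnesses already found to filter further candidates.

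The adversary can influence which sets the algorithm chooses. We therefore apply concentration bounds only to sets that are independent of the corruptions, or take a union bound over all possible choices.

We also use ideas from adaptive sampling [AV, ADK, PBJ], successive peeling [MP], semidefinite programs for planted partitions [FK, GV], sensitivity [LS], and random landmarks [TZ].

## 2. Preliminaries

Implicit constants depend only on $\delta$, $z$ and $\varepsilon$. We write $u\lesssim v$ for $u=O(v)$, and $B(c,r)$ for a closed ball in $X$. Arithmetic on distances has unit cost. Each algorithm is cut off if it exceeds its stated time or query bound.

The following reduction is standard [G+].

**Lemma 4.** Suppose we know a map $a:X\to Y\subseteq X$ of cost $O(\mathrm{OPT})$, and estimates $d\le d'\le5d$ on all pairs of $Y$. Then we can compute an $O(1)$-approximate solution without further queries.

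*Proof.* The shortest-path closure of $d'$ is a metric between $d$ and $5d$. Give $y$ weight $|a^{-1}(y)|$. Moving each optimal center to its nearest point of $Y$ shows that the weighted instance has optimum $O(\mathrm{OPT})$. Local search gives a polynomial-time $O(1)$-approximation for this objective in any known metric [GT]. Compose its assignment with $a$ and use the triangle inequality. ∎

Since $\mathrm{OPT}$ does not increase with $k$, we may construct $a$ with $\max(k,k_0)$ in place of $k$, for a large constant $k_0$. So assume that $k$ is large and that $n>k$; for $n\le k$ we query everything. *With high probability* (w.h.p.) means with probability $1-o(1)$ as $k\to\infty$, uniformly over instances.

Fix an optimal clustering. For a cluster $A$, let $c_A$ be its center, put $d^*(x)=d(x,c_A)$ for $x\in A$, and define
$$r_A^z=|A|^{-1}\sum_{x\in A}d^*(x)^z.$$
Also fix an optimal clustering with $\kappa=k^2$ centers. Write $\mathrm{OPT}^\circ\le\mathrm{OPT}$ for its cost, $d^\circ(x)$ for its distances, and $A^\circ(x)$ for the cluster of $x$.

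Put $\gamma=1/2-\delta$ and $\eta=\gamma/20$. Let $Z$ be the $0/1$ matrix of corrupted pairs, with zero diagonal. Let $J$ be the all-ones matrix, let $E=Z-\delta J$, and let $E_F$ be the principal submatrix on $F$. We may assume $w\ge0$ and $w(x,x)=0$. An object is *fixed* if it is independent of $Z$.

Let $\mathrm{med}(x,T)$ be a median of the values $w(x,y)$, $y\in T$. We say that $T$ **deceives** $x$ if $\sum_{y\in T}Z_{xy}>(\delta+\eta)|T|$.

**Lemma 5.** There is a constant $C_0$ such that the following hold.

(a) We have $|\mathrm{med}(x,T)-d(x,c)|\le r$ in either of these cases:

- $T$ does not deceive $x$, and all but $\eta|T|$ of its points lie in $B(c,r)$;
- some $T_0\subseteq B(c,r)$ does not deceive $x$, and $|T\triangle T_0|\le10\eta|T_0|$.

(b) A fixed $T$ deceives a fixed $x$ with probability at most $e^{-2\eta^2|T|}$.

(c) Any $T\subseteq F$ deceives at most $\|E_F\|^2/(\eta^2|T|)$ points of $F$.

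(d) For fixed $F$ and $m\ge|F|$, we have $\Pr[\|E_F\|>C_0\sqrt m]\le4e^{-m}$.

*Proof.* In (a), more than half of the points $y\in T$ satisfy both $Z_{xy}=0$ and $d(y,c)\le r$. Part (b) is Hoeffding's inequality. For (c), each deceived point gives a coordinate of $E_F\mathbf 1_T$ larger than $\eta|T|$. Part (d) is the standard norm bound for symmetric matrices with independent bounded centered entries [V, Corollary 4.4.8]; the diagonal adds at most $1$ to the norm. ∎

We repeatedly use the following consequence of Chernoff's bound, which we call the *progress principle*. Suppose that, until some goal is reached, each round succeeds with conditional probability $\Omega(1)$, and that at most $K$ rounds can succeed. Then $O(K)$ rounds reach the goal with probability $1-e^{-\Omega(K)}$.

## 3. Making small witness sets safe

**Proposition 6.** There exist

- a fixed function $\bar e:X\to[0,\infty)$ with $\sum_x\bar e(x)^z\le k^{O(1)}\mathrm{OPT}^\circ$,
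- an event $\mathcal G$ that holds w.h.p., and
- for each nonempty $T_0\subseteq X$, an event $\mathcal G(T_0)$ that fails with probability at most $k^{O(1)}|T_0|e^{-2\eta^2|T_0|}$,

where the events depend only on $Z$, with the following property. Given $(T,r)$, we can compute a function $h$ on $X$ in polynomial time, using only weak queries. Suppose that $\mathcal G\cap\mathcal G(T_0)$ holds, $T_0\subseteq B(c,r)$ and $|T\triangle T_0|\le10\eta|T_0|$. Then
$$|h(x)-d(x,c)|\le\begin{cases}r&\text{if $T_0$ does not deceive $x$},\\ 3r+\bar e(x)&\text{otherwise.}\end{cases}$$

We will give each point a large set of rough neighbors, and use their median estimates to limit the error in its own.

### 3.1 Parameters and the event $\mathcal G$

Let $\nu_0>0$ be a small constant, and put
$$\beta=\frac{\gamma}{10\kappa^2},\quad \nu=\nu_0\beta^2,\quad Q_0=\frac4\nu,\quad Q=2(2\kappa+1)Q_0^2,\quad H=2(8Q)^z.$$
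Thus $H=k^{O(1)}$. Let $m_i=n/H^i$, and let $\ell\ge0$ be the least index with $m_\ell\le H^{10}$.

Put $F_0=X$. For $i<\ell$, the sets $\{x:|B(x,\rho)|\le m_{i+1}\}$, $\rho\ge0$, form a chain. Let $F_{i+1}$ be the largest of them that has at most $m_i$ points. The sets $F_i$ are fixed, and $|F_i|\le Hm_i$.

The event $\mathcal G$ says that for every $i<\ell$:

- **(G1)** $\|E_{F_i}\|\le C_0\sqrt{Hm_i}$.
- **(G2)** No ball that is contained in $F_i$ and has at least $m_{i+2}$ points deceives a point of $F_i$.

There are at most $|F_i|^2$ such balls. Since $m_i>H^{10}$ for $i<\ell$, the failure probability is at most
$$\sum_{i<\ell}\Big(4e^{-Hm_i}+(Hm_i)^3e^{-2\eta^2m_i/H^2}\Big)=o(1).$$

Assume $\mathcal G$ from now on. By (G1) and Lemma 5(c), every $S\subseteq F_i$ with $|S|\ge m_{i+2}$ satisfies
$$\|E_S\|\le\nu|S|,\qquad\text{and $S$ deceives at most $\eta m_{i+2}$ points of $F_i$.}\tag{1}$$

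### 3.2 Finding a concentrated set

**Lemma 7.** Let $U\subseteq F_i$ with $|U|>m_{i+1}$, and let $t\ge0$. A polynomial-time procedure using only weak queries either fails or returns a set $T\subseteq U$ with $|T|\ge\beta|U|$. In the latter case there is a point $c\in T$ such that all but $\eta|T|$ points of $T$ lie in $B(c,2Q_0^2t)$.

The procedure does not fail if some $K\subseteq U$ with $|K|\ge|U|/(2\kappa)$ has $w\le t$ on all its uncorrupted pairs.

*Proof.* Consider a set $S\subseteq F_i$ of size $s\ge m_{i+2}$ and a threshold $t$. Put $\Xi_{xy}=1$ if $w(x,y)\le t$, and $\Xi_{xy}=-1$ otherwise. Let $Y(S,t)$ maximize $\langle\Xi,Y\rangle$, up to additive error $\nu s^2$, over positive semidefinite $S\times S$ matrices with entries in $[0,1]$. It is computable in polynomial time. Write $\|Y\|_1$ for the sum of absolute entries.

By (1), every feasible $Y$ has $|\langle E_S,Y\rangle|\le\|E_S\|\operatorname{tr}Y\le\nu s^2$. Moreover,
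$$\begin{aligned}\Xi_{xy}&\le-2\gamma+2E_{xy}&&\text{if }d(x,y)>t,\\ \Xi_{xy}&\ge2\gamma-2E_{xy}&&\text{if the pair is corrupted or }w(x,y)\le t.\end{aligned}\tag{2}$$

*Claim: the entries of $Y=Y(S,t)$ on pairs at distance greater than $Q_0t$ sum to $O(\nu)s^2$.*

Call $x\in S$ sparse if $|B(x,t)\cap S|<\nu s$. Join nonsparse points at distance at most $t$, and partition $S$ into the resulting components and the sparse singletons.

Suppose a component contains two points at distance at least $4tq>0$, with $q$ an integer. A path between them contains, for each $j=0,\dots,q$, a point whose distance from the start lies in $[4tj,4tj+t]$. The $t$-balls around these points are disjoint, so $q+1\le1/\nu$. Hence every part has diameter at most $Q_0t$.

Let $Y'$ consist of the entries of $Y$ between different parts. Then $Y-Y'$ is feasible. At most $2\nu s^2$ ordered pairs between different parts have distance at most $t$, since each such pair contains a sparse point. Near-optimality and (2) give
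$$-\nu s^2\le\langle\Xi,Y'\rangle\le-2\gamma\|Y'\|_1+8\nu s^2,$$
which proves the claim.

*Procedure.* Compute $Y=Y(U,t)$ and the sets $T_u=\{v:Y_{uv}\ge\beta\}$. Return any $T=T_u$ that satisfies
$$|T|\ge\beta|U|\quad\text{and}\quad\|Y(T,2Q_0t)\|_1\ge(1-\eta/2)|T|^2.$$
Fail if there is none. Note that $\beta|U|\ge4m_{i+2}$, so the claim applies to such a $T$.

*Soundness.* By the claim, a returned $T$ has at most $(\eta/2+O(\nu))|T|^2\le\eta|T|^2$ ordered pairs at distance greater than $2Q_0^2t$. Averaging gives the point $c$.

*Completeness.* Let $s=|U|$. Comparing $Y$ with $\mathbf 1_K\mathbf 1_K^{\mathsf T}$ gives
$$\|Y\|_1\ge\langle\Xi,Y\rangle\ge2\gamma|K|^2-3\nu s^2\ge4\beta s^2.$$
So the sets $T_u$ of size at least $\beta s$ have total size at least $2\beta s^2$. By the claim, only $O(\nu/\beta)s^2$ pairs $(u,v)$ have $v\in T_u\setminus B(u,Q_0t)$. Hence one of these large sets, $T=T_u$, has all but an $O(\nu_0)$ fraction of its points in $B(u,Q_0t)$.

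Let $\tilde Y=Y(T,2Q_0t)$. Comparing it with $J$, and using (2) at threshold $2Q_0t$, gives
$$\nu|T|^2\ge2\gamma\|J-\tilde Y\|_1-O(\nu_0)|T|^2.$$
For small $\nu_0$, the set $T$ therefore passes the test. ∎

### 3.3 Peeling

We construct sets $X=W_0\supseteq\dots\supseteq W_\ell$, scales $t_i$ with $t_0=0$, and a list of *reference sets*. Each reference set has an *anchor* point, which is used only in the analysis. The following invariants hold at the start of level $i$.

- **(I1)** $W_i\subseteq F_i$ and $|W_i|\le m_i$.
- **(I2)** Every reference set $S$, with anchor $c$, satisfies $|\mathrm{med}(x,S)-d(x,c)|\le t_i$ for all $x\in W_i$. Also $|B(c,t_i)|>m_{i+1}$.
- **(I3)** Every $x\notin W_i$ is within $t_i$ of an anchor.

**Level $i<\ell$.** Start with $t=t_i$. At all times, let $R=Qt$, let $f(x)$ be the minimum of $\mathrm{med}(x,S)$ over all reference sets ($\infty$ if there are none), and let
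$$U=\{x\in W_i:f(x)>3R\}.$$
While $|U|>m_{i+1}$, apply Lemma 7 to $(U,t)$.

- If it fails, raise $t$ to the next larger entry of $w$.
- If it returns $T$, put $r=2Q_0^2t$ and $S_j=\{x\in W_i:\mathrm{med}(x,T)\le2jr\}$. Choose $1\le j\le\kappa$ with $|S_{j+1}|\le(1+\eta)|S_j|$, and add $S_j$ as a reference set. Its anchor is the point $c$ of Lemma 7.

When the loop ends, set $W_{i+1}=\{x\in W_i:f(x)>7R\}$ and $t_{i+1}=8R$. For $x\in W_i\setminus W_{i+1}$, let $N(x)$ be a reference set attaining $f(x)$, and put $e(x)=9R$.

**New reference sets are accurate.** Let $\alpha(x)$ be the distance from $x$ to the nearest anchor. Assume inductively that all reference sets have error at most $R$ on $W_i$, so that $|f-\alpha|\le R$ there.

The new anchor $c$ lies in $U$, so before it is added, $\alpha(c)>2R$. By (I3), $B(c,R)\subseteq W_i$. Lemma 7 gives $|B(c,r)|\ge2m_{i+2}$.

By (1) and Lemma 5(a), we have $|\mathrm{med}(x,T)-d(x,c)|\le r$ on $W_i$, with at most $\eta m_{i+2}$ exceptions. Hence $|S_1|\ge m_{i+2}$. Since $|W_i|\le H^2m_{i+2}$ and $(1+\eta)^\kappa>H^2$, a suitable $j$ exists.

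The ball $B=B(c,(2j+1)r)$ has radius at most $R$, so it lies in $W_i\subseteq F_i$. Apart from the exceptions, $S_j\subseteq B\subseteq S_{j+1}$. Therefore
$$|S_j\triangle B|\le3\eta|B|,\qquad|S_j\setminus B|\le\eta|S_j|.\tag{3}$$
By (G2) and Lemma 5(a), $S_j$ has error at most $R$ at *every* point of $W_i$. In particular $c$ leaves $U$, so the loop runs for polynomially many steps.

**The invariants persist.** Invariants (I2) and (I3) are now immediate, and $W_{i+1}\subseteq U$ has at most $m_{i+1}$ points.

If $x\in W_{i+1}$, then $\alpha(x)>6R$. So $\alpha>4R$ on $B(x,2R)$, and therefore $B(x,2R)\subseteq U$. If $x\notin W_i$, then (I2) and (I3) give $|B(x,2R)|>m_{i+1}$. Thus
$$W_{i+1}\subseteq\{x:|B(x,2R)|\le m_{i+1}\}\subseteq W_i.$$
The middle set has at most $m_i$ points, so it is contained in $F_{i+1}$. This proves (I1).

**The scales are small.** Let $\Delta_i$ be the $\lceil m_{i+1}/2\rceil$-th largest value of $d^\circ$. Any $U$ with $|U|>m_{i+1}$ contains a set $K$ of diameter at most $2\Delta_i$ and size at least $|U|/(2\kappa)$. If Lemma 7 fails, some uncorrupted pair of $K$ has $t<w\le2\Delta_i$. So $t$ is never raised above $2\Delta_i$.

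It follows that $t_i\le\tau_i$, where $\tau_0=0$ and $\tau_{i+1}=8Q\max(\tau_i,2\Delta_i)$. Define
$$\bar e(x)=4\max\{\tau_{i+1}:i<\ell,\ x\in F_i\},$$
with $\bar e=0$ if $\ell=0$. This function is fixed, and $\bar e\ge2e$.

Sort the values $d^\circ(x)$ in decreasing order. The rank intervals $(\lceil m_{i+2}/2\rceil,\lceil m_{i+1}/2\rceil]$ are disjoint and have lengths at least $m_{i+1}/4$. Hence $\sum_{i<\ell} m_{i+1}\Delta_i^z\le4\,\mathrm{OPT}^\circ$. By the choice of $H$,
$$m_i\tau_{i+1}^z\le\tfrac12m_{i-1}\tau_i^z+(16Q)^zH\,m_{i+1}\Delta_i^z.$$
Summing over $i$ gives $\sum_x\bar e(x)^z\le4^zH\sum_{i<\ell}m_i\tau_{i+1}^z\le k^{O(1)}\mathrm{OPT}^\circ$.

### 3.4 Proof of Proposition 6

For $x\in W_\ell$, put $N(x)=\{x\}$ and $e(x)=0$.

Let $\mathcal G(T_0)$ be the event that $T_0$ deceives no point of $F_\ell\cup T_0$, and deceives fewer than $m_{i+2}/4$ points of $F_i$ for each $i<\ell$. Put $q=e^{-2\eta^2|T_0|}$. Points outside $T_0$ are deceived independently, and the integers $\lceil m_{i+2}/4\rceil$ are distinct. So the failure probability is at most
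$$(H^{11}+|T_0|)q+\sum_{b\ge1}(12H^3q)^b.$$
This gives the stated bound, which is trivial when $12H^3q>1/2$.

Given $(T,r)$, let $\mu(x)$ be a median of the values $\mathrm{med}(y,T)$, $y\in N(x)$. Each reference set from level $i$ lies in $F_i$ and has at least $m_{i+2}$ points. By (3) and $\mathcal G(T_0)$, more than half of $N(x)$ is both within $e(x)$ of $x$ and not deceived by $T_0$. Hence $|\mu(x)-d(x,c)|\le r+e(x)$.

Let $h(x)$ be the number closest to $\mathrm{med}(x,T)$ in the interval $\mu(x)\pm(2r+e(x))$. If $T_0$ does not deceive $x$, then $\mathrm{med}(x,T)$ lies in this interval and has error at most $r$. In every case the error of $h(x)$ is at most $3r+2e(x)$. ∎

### 3.5 Beacons

A *beacon* is a triple $(c,T,r)$. Given a collection of beacons, with functions $h$ from Proposition 6, define
$$D(x)=\min\ \max\{r,\ h(x)+4r\},\qquad\varphi(x)=\min\,\big(d(x,c)+r\big),$$
where both minima are over the beacons. The algorithm knows $D$. The function $\varphi$ is $1$-Lipschitz.

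Suppose every beacon satisfies the hypotheses of Proposition 6 for some $T_0$. Let $\mathrm{Bad}$ contain all points deceived by any of these sets $T_0$, and put $\mathrm{err}=\bar e\cdot\mathbf 1_{\mathrm{Bad}}$. If $a(x)$ is the center of a beacon attaining $D(x)$, then
$$\varphi-\mathrm{err}\le D\le7\varphi+\mathrm{err},\qquad d(x,a(x))\le D(x)+\mathrm{err}(x).\tag{4}$$

## 4. Point queries: proof of Theorem 2

Assume $\varepsilon<1$, and let $L=\lceil C\log k\rceil$ for a large constant $C$. For a set $S$ of at least $L$ points, let $\rho(x)$ be the distance from $x$ to its $L$-th nearest point of $S$. This function is $1$-Lipschitz. Put $\Phi=\sum_{x\notin S}\rho(x)^z$.

**An ideal process.** Start with a fixed set $S$ of $L$ points. For $O(kL)$ steps, add a point $x\notin S$ with probability $\rho(x)^z/\Phi$. If this would exhaust $X$, we simply query all points instead.

Call an optimal cluster $A$ *small* if $|A|<4L/\varepsilon$. Call any other cluster *open* if $\rho(c_A)>(1+2\varepsilon)r_A$. By Markov's inequality, the set
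$$I_A=\{x\in A:d^*(x)\le(1+\varepsilon)r_A\}$$
has at least $\varepsilon|A|/2$ points. If $A$ is open, then $|I_A\cap S|<L$. So at least $\varepsilon|A|/4$ points of $I_A$ lie outside $S$, and each has $\rho\ge\varepsilon\rho(c_A)/3$.

The quantity
$$\Upsilon=\sum_{A\text{ small}}\ \sum_{x\in A\setminus S}\rho(x)^z+\sum_{A\text{ open}}|A|\rho(c_A)^z$$
never increases, and $\Phi\lesssim\Upsilon+\mathrm{OPT}$. While $\Upsilon>\varepsilon^z\mathrm{OPT}$, each step therefore has probability $\Omega(1)$ of adding a point from a small cluster or from $I_A$ for an open $A$. This can happen at most $4kL/\varepsilon$ times. By the progress principle, w.h.p. the process ends with $\Upsilon\le\varepsilon^z\mathrm{OPT}$.

**Simulating the process.** All points of $S$ are strongly queried. For each $c\in S$, use the beacon $(c,T_c,r_c)$, where $T_c$ consists of the $L$ points of $S$ nearest to $c$ (ties broken by index) and $r_c=\rho(c)$.

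We have $\rho\le\varphi$ because $\rho$ is Lipschitz. The point $c\in S$ nearest to $x$ has $d(x,c)\le\rho(x)$ and $r_c\le2\rho(x)$. So whenever Proposition 6 applies,
$$\rho-\mathrm{err}\le D\le15\rho+\mathrm{err}.$$

To make a step, propose $x\notin S$ with probability proportional to $D(x)^z$. Query $x$, which reveals $\rho(x)$, and accept it with probability $\min(1,\rho(x)/D(x))^z$. Repeat until a point is accepted.

Call $S$ *good* if $\mathcal G$ and all $\mathcal G(T_c)$ hold and $\sum_x\mathrm{err}(x)^z\le k^{-3z}\mathrm{OPT}^\circ$. For a fixed $S$, the conditions other than $\mathcal G$ fail with probability at most $k^{-3}$. This follows from Proposition 6, Lemma 5(b) and Markov's inequality, when $C$ is large.

Since $|S|\le k^2$, we have $\mathrm{OPT}^\circ\le\Phi$. For good $S$, Hölder's inequality therefore gives
$$\sum_{x\notin S}\big(\rho^z-\min(\rho,D)^z\big)\le z\sum_{x\notin S}\rho^{z-1}\mathrm{err}\le zk^{-3}\Phi.$$
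Also $\sum_{x\notin S}D^z\lesssim\Phi$. So each proposal is accepted with probability $\Omega(1)$, and the law of the accepted point is within total variation distance $O(k^{-3})$ of the ideal law.

Given $Z$ and $w$, couple the two processes maximally, one step at a time. The ideal transition probabilities do not involve $Z$, so the ideal sequence is independent of $Z$. Hence w.h.p. all its sets are good. It follows that w.h.p. the two sequences coincide and the algorithm makes $O(kL)$ point queries.

**The assignment.** Assign each point of $S$ to itself. Assign $x\notin S$ to the center minimizing $h_c(x)+r_c$ among those $c$ with $r_c\le D(x)$. The beacon attaining $D(x)$ is eligible, so this minimum is at most $D(x)$.

Suppose $x\in A$ and $x\notin\mathrm{Bad}$. Its assigned distance is at most this minimum, and so at most $15\rho(x)$.

We claim that it is also at most $d^*(x)+5\rho(c_A)$. The point $c\in S$ nearest to $c_A$ has $r_c\le2\rho(c_A)$, and
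$$h_c(x)+r_c\le d(x,c)+2r_c\le d^*(x)+5\rho(c_A).$$
Either this $c$ is eligible, or $D(x)<r_c\le2\rho(c_A)$. The claim follows in both cases.

A point $x\in\mathrm{Bad}$ is assigned at distance at most $3D(x)+\mathrm{err}(x)\lesssim\rho(x)+\mathrm{err}(x)$. Given the ideal sequence, each point lies in $\mathrm{Bad}$ with probability at most $1/k$. Since $\Phi\lesssim\mathrm{OPT}$ at the end, these points cost $o(\mathrm{OPT})$ in total, w.h.p.

Use the bound $15\rho(x)$ on small clusters and the bound $d^*(x)+5\rho(c_A)$ on the others. Minkowski's inequality gives
$$\mathrm{cost}^{1/z}\le\big(1+5(1+2\varepsilon)+o(1)\big)\mathrm{OPT}^{1/z}+15\Upsilon^{1/z}\le(6+26\varepsilon)\mathrm{OPT}^{1/z}.$$
Rescaling $\varepsilon$ and applying Lemma 4 proves Theorem 2. ∎

## 5. Edge queries: proof of Theorem 1

In this section, put
$$L=\lceil k^{0.01}\rceil,\qquad M=k^{1.02},\qquad g=k^{0.1},\qquad j_0=\lceil4C_0^2/\eta^2\rceil.$$
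The first phase handles all but $M$ points, and the second phase handles the rest. Both use the following subroutine.

### 5.1 Recovering a ball

$\mathrm{Search}(c,t,U)$ looks for the members of $B=U\cap B(c,t)$. To *test* $x$ means to query $d(c,x)$.

1. If $|U|\le k$, test all of $U$ and return $B$.
2. Test the points of $U$ in random order until $j_0$ members are found. If $U$ is exhausted first, return $B$.
3. For $j=j_0,2j_0,4j_0,\dots$, let $T$ be the $j$ members found so far. Test the list $\{x\in U\setminus T:\mathrm{med}(x,T)\le2t\}$ in random order until $j$ more members are found. If the list is exhausted first, return all members found.

**Lemma 8.** Let $s=|B|\ge1$, and suppose $\|E_B\|\le C_0\sqrt s$.

(a) Search returns all but at most $j_0$ points of $B$.

(b) Suppose also that $m\ge|U|$, that $|U\cap B(c,3t)|\le g$, and that every nonempty $T\subseteq B$ deceives at most $6me^{-2\eta^2|T|}+2k^{0.9}$ points of $U$. Then Search makes $O(k+m/s)$ queries in expectation.

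*Proof.* At stage $j$, the set $T$ deceives at most $C_0^2s/(\eta^2j)\le s/4$ points of $B$. All other points of $B\setminus T$ are on the list. If the list is exhausted, then $3s/4<2j$. The number of points missed is then at most $3C_0^2/\eta^2\le j_0$. This proves (a).

For (b), step 2 costs $O(m/s)$ in expectation. An undeceived point on the list lies in $B(c,3t)$, so the list has length at most
$$b_j=6me^{-2\eta^2j}+3k^{0.9}.$$
If $s\ge4j$, the list contains at least $s/2$ members, and the stage costs at most $2jb_j/s$ in expectation. Otherwise it costs at most $b_j\le4jb_j/s$. Summing over the doubling values $j\le s$ gives $O(m/s+k^{0.9})$. ∎

Call a set $B$ **quiet for $U$** if every nonempty $T\subseteq B$ deceives at most $6|U|e^{-2\eta^2|T|}+k^{0.9}$ points of $U$.

**Lemma 9.** Let $P$ be fixed, with $|P|\le k^{O(1)}$. With probability at least $1-e^{-k}$, the following holds for every $U\subseteq P$ with $|U|\le k^{1.1}$. Consider any indexed family of subsets of $P$ in which each set has at most $g$ points and each point lies in at most $g$ sets. Then at most $k^{0.6}$ of the sets are not quiet for $U$.

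*Proof.* Let $q=\lceil k^{0.3}\rceil$. Fix $U$, a size $j\le g$, and disjoint $j$-sets $T_1,\dots,T_q\subseteq P$. The events "$T_i$ deceives $x$", for $x\in U\setminus\bigcup_iT_i$, are independent.

If every $T_i$ violates the quietness bound, then the number of these events that occur exceeds six times its mean by at least $q(k^{0.9}-qg)\ge k^{1.2}/2$. By Chernoff's bound this has probability at most $2^{-k^{1.2}/2}$. There are only $\exp(O(k^{1.1}\log k))$ choices of $U$, $j$ and the $T_i$. So with the stated probability no such configuration exists.

Now, for each $j\le g$, take a maximal disjoint collection of violating $j$-sets. Each collection has at most $k^{0.3}$ sets. Their union over all $j$ has at most $k^{0.3}g^2$ points, and it meets every nonquiet set of the family. So there are at most $k^{0.3}g^3=k^{0.6}$ such sets. ∎

### 5.2 First phase

This phase is skipped if $n\le M$. Start with one beacon $(c,T,r)$, where $c$ and the $L$-set $T$ are fixed and $r=\max_{y\in T}d(c,y)$.

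All beacons will have positive radius, so $D>0$. Define $\theta>0$ and the function $p$ by
$$p(x)=\min(1,D(x)/\theta)^z,\qquad\sum_xp(x)=M.$$
Adding beacons never increases $\theta$.

Put $\Lambda=14^z$. Perform $O(k)$ rounds as follows, using the values of $D$ and $p$ from the start of the round.

1. Draw fresh independent keys $\xi_x,\xi'_x$, uniform in $[0,1]$. Put
$$U_0=\{x:\xi_x\le p(x)\},\qquad U=\{x:\xi_x\le\Lambda^2p(x)\}.$$
Choose $c$ uniformly from $U_0$, and put
$$U_c=\{x\in U:\xi_x\le\Lambda p(c)\},\qquad V=\{x\in U_c:\xi'_x\le k/M\}.$$
2. Query the distances from $c$ to $V$. Let $t$ be the smallest and $r$ the $L$-th smallest. If $r\le D(c)/14$, add the beacon $(c,V\cap B(c,r),r)$.
3. If $t\le D(c)/14$, run $\mathrm{Search}(c,t,U_c)$ with a budget of $O(k)$ queries. If it finishes and returns a set $T$ with $|T|\ge L$, add the beacon $(c,T,t)$.

A step whose quantities are undefined is skipped. W.h.p. $|V|=O(k)$ in every round, so the phase makes $O(k^2)$ queries.

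**Fixed sets that contain the algorithm's choices.** With the convention $0/0=0$, put
$$\sigma(x)=\frac1{|A^\circ(x)|}+\frac{d^\circ(x)^z+\bar e(x)^z}{\mathrm{OPT}^\circ}.$$
This function is fixed, and $\sigma(X)\le k^{O(1)}$. Let $P_0=\{x:k^2\sigma(x)\ge1\}$. For $i\ge1$, let $P_i=\{x:\xi_x\le k^2\sigma(x)\}$, using the keys of round $i$.

A set of at least $L$ points is *canonical* for round $i$ if it has the form
$$\{x\in P_i:d(c,x)\le r,\ \xi_x\le q\}\qquad(c\in P_i,\ r\ge0,\ q\ge0),$$
or if it is the part of such a set with $\xi'_x\le k/M$. The initial $T$ is canonical for round $0$. Each later round has at most $2|P_i|^3$ canonical sets, and all of them are independent of $Z$.

Let $\mathrm{Bad}_i$ be the set of points deceived by a canonical set of rounds $0,\dots,i$. Let $\mathcal E_i$ be the event that $\mathcal G$ holds, that $\sigma(\mathrm{Bad}_i)\le k^{-3}$, and that for all $j\le i$:

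- $|P_j|\le6k^2\sigma(X)$ and $P_j\cap\mathrm{Bad}_i=\emptyset$;
- $P_j$ satisfies the conclusion of Lemma 9;
- every canonical set $T_0$ of round $j$ satisfies $\mathcal G(T_0)$ and $\|E_{T_0}\|\le C_0\sqrt{|T_0|}$.

These events decrease with $i$, and they all hold w.h.p. Indeed, the size bounds follow from Chernoff's bound. Given keys satisfying them, each point is bad with probability at most $k^{O(1)}e^{-2\eta^2L}$. The remaining conditions follow from Markov's inequality, union bounds, Proposition 6, Lemma 5(d) and Lemma 9.

**Lemma 10.** On $\mathcal E_i$, the inequalities (4) hold after round $i$ with $\mathrm{Bad}=\mathrm{Bad}_i$. Moreover, with $\psi=\min(\varphi,\theta)$,
$$\max\{\Lambda^2p(x),\ (\psi(x)/\theta)^z\}\le k^2\sigma(x)\quad\text{for all }x.\tag{5}$$

*Proof.* We first show that (4) implies (5). We have $\sum_x\mathrm{err}(x)^z\le k^{-3}\mathrm{OPT}^\circ$. The beacon centers and the points with $D\ge\theta$ number at most $k^2$. Using them as centers gives
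$$\mathrm{OPT}^\circ\lesssim M\theta^z+k^{-3}\mathrm{OPT}^\circ,$$
and so $\mathrm{OPT}^\circ\lesssim M\theta^z$. Since $\psi\le\min(D,\theta)+\mathrm{err}$, also $\sum_x\psi(x)^z\lesssim M\theta^z$.

For $y\in A^\circ(x)$ we have $\psi(x)\le\psi(y)+d^\circ(y)+d^\circ(x)$. Averaging the $z$-th power over $y$ gives $\psi(x)^z\lesssim\sigma(x)M\theta^z$. Since $\min(D,\theta)\le7\psi+\bar e$, also $p(x)\lesssim M\sigma(x)$. As $M=o(k^2)$, this proves (5).

We now prove (4) by induction. Round $0$ is immediate. In round $i$, the bound (5) from the previous round gives $U\subseteq P_i$. No point of $P_i$ is bad, so $\varphi\le D\le7\varphi$ on $P_i$. Because $\varphi$ is Lipschitz, every $x\in P_i\cap B(c,D(c)/14)$ satisfies $D(c)/14\le D(x)\le14D(c)$. Hence $p(c)/\Lambda\le p(x)\le\Lambda p(c)$ for these $x$. Therefore,
$$\text{inside }B(c,D(c)/14):\qquad U_0\subseteq U_c=\{x\in P_i:\xi_x\le\Lambda p(c)\}.\tag{6}$$

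So a witness set added in step 2 is canonical. By Lemma 8(a), one added in step 3 is a canonical set minus at most $j_0\le\eta L$ points. Proposition 6 applies to both. ∎

**Lemma 11.** W.h.p. the phase ends with $M\theta^z\lesssim\mathrm{OPT}$.

*Proof.* Call an optimal cluster $A$ *served* if $\varphi(c_A)\le1000r_A$. A served cluster stays served.

Condition on $Z$, $w$ and the first $i-1$ rounds. Suppose that $\mathcal E_{i-1}$ holds and that $M\theta^z$ exceeds a large constant times $\mathrm{OPT}$. We show that, with probability $\Omega(1)$, either $\mathcal E_i$ fails or a new cluster is served. The lemma then follows from the progress principle.

*The center is likely to lie in an unserved cluster.* Put $\omega_A=|A|(\psi(c_A)/\theta)^z$. By (5), bad points contribute at most $1$ to each of $\sum_x p(x)$ and $\sum_x(\psi(x)/\theta)^z$. Since $\psi(x)\le\psi(c_A)+d^*(x)$, we get
$$M\lesssim1+\mathrm{OPT}/\theta^z+\sum_{A\text{ unserved}}\omega_A.$$
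So the last sum is at least $c_1M$ for a constant $c_1>0$. Call an unserved cluster *heavy* if $\omega_A\ge c_1M/(2k)$. The heavy clusters have total weight at least $c_1M/2$.

The *core* $\{x\in A:d^*(x)\le2r_A\}$ contains at least half of $A$. For unserved $A$, we have $\psi\ge\psi(c_A)/2$ on the core. So the core has $p$-mass at least $2^{-z-1}\omega_A-1$.

Reveal the keys $\xi$. By Chernoff's bound, w.h.p. $|U|=O(M)$ and $U_0$ contains $\Omega(\omega_A)$ core points of every heavy $A$. Let $Y$ be the set of all these sampled core points. Then $|Y|=\Omega(M)$, and each heavy cluster contributes at least $2b$ points to $Y$, for an integer $b=\Theta(M/k)$.

We may assume the conditions of $\mathcal E_i$ that are determined by the keys revealed so far, since otherwise $\mathcal E_i$ fails. Then every $c\in Y\cap A$ has $D(c)\ge\varphi(c)\ge998r_A$, so (6) holds on $B(c,12r_A)$.

*Crowded centers.* Call $c\in Y\cap A$ *crowded* if $|U_c\cap B(c,12r_A)|>g$. If such a $c$ is chosen, then $V$ has at least $k^{0.08}$ points of this ball in expectation. So w.h.p. step 2 adds a beacon with $r\le12r_A$, which serves $A$.

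*Uncrowded centers.* For each remaining $c\in Y\cap A$, put $B_c=U_c\cap B(c,4r_A)$. Then $2b\le|B_c|\le g$.

A point $y$ lies in at most $g$ of the sets $B_c$. To see this, take the $c$ farthest from $y$ among those with $y\in B_c$. All the others lie in $U_0\cap B(c,8r_A)$, which is contained in $U_c$. By Lemma 9, all but $k^{0.6}$ of the sets $B_c$ are therefore quiet for $U$.

Suppose the chosen $c$ has a quiet $B_c$. Order $U_c$ by distance from $c$. With probability
$$(1-k/M)^b\big(1-(1-k/M)^b\big)=\Omega(1),$$
the first member of $V$ has rank in $(b,2b]$. In that case $t\le4r_A$, and $U_c\cap B(c,t)$ is a canonical set with at least $b\ge L+j_0$ points.

By Lemma 8 with $m=|U|$, Search makes $O(k+M/b)=O(k)$ queries in expectation. So it finishes within a suitable budget with probability at least $1/2$. It then adds a beacon, which serves $A$.

The two cases cover $\Omega(M)$ of the $O(M)$ possible choices of $c$. ∎

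### 5.3 Second phase

Let $S=\{x:D(x)\ge\theta\}$. Then $|S|\le M$, and $S\subseteq P_0$ by (5). On $P_0$ we have $\varphi\le D\le7\varphi$. Assign each $x\notin S$ to $a(x)$. By (4) and Lemma 11, this costs $O(\mathrm{OPT})$.

If the first phase was skipped, take $S=P_0=X$, $D=\varphi=\infty$ and $\theta=0$. If $S$ is empty, go directly to Section 5.4.

**Landmarks.** Let $S^+$ be $S$ together with the beacon centers. Form a set $\Gamma$ of *landmarks* by taking one arbitrary point of $S^+$, and each other point independently with probability $k^{-0.05}$. Query all pairs in $S\times\Gamma$. W.h.p. this takes $O(k^{1.99})$ queries, and every $x\in S$ has at most $g$ points of $S^+$ at distance less than $d(x,\Gamma)$.

For $x\in S$, put
$$\lambda(x)=\min(D(x),d(x,\Gamma)),\qquad t_x=\lambda(x)/100,\qquad B_x=S\cap B(x,t_x).$$
We know a beacon center or a landmark within $\lambda(x)$ of $x$. Also
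$$|S^+\cap B(x,\lambda(x)/2)|\le g.\tag{7}$$

The function $\lambda^*=\min(\varphi,d(\cdot,\Gamma))$ is $1$-Lipschitz, and $\lambda^*\le\lambda\le7\lambda^*$ on $S$. So every $y\in B_c$ satisfies
$$0.93\lambda^*(c)\le\lambda^*(y)\le1.07\lambda^*(c),\qquad\lambda(c)/8\le\lambda(y)\le8\lambda(c).\tag{8}$$
Each point $y$ lies in at most $g$ of the sets $B_c$, $c\in S$. This follows by applying (7) at the farthest $c$ with $y\in B_c$.

**Covering.** Initially all points of $S$ are *uncovered*. A covered point $y$ will have a *leader* $l(y)$, at a known distance, with $y\in B_{l(y)}$. Give $x$ weight $\lambda(x)^z$, and let $\Psi$ be the total uncovered weight. Perform $O(k)$ rounds as follows, stopping if $\Psi=0$.

1. Draw an uncovered point $c$ with probability proportional to its weight. Query its distances to all earlier leaders.
2. Let $j$ be the integer with $2^j\le\lambda(c)<2^{j+1}$. Put
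$$U^j=\{x\text{ uncovered}:2^{j-3}\le\lambda(x)<2^{j+4}\},$$
$$O_c=\{y\text{ covered}:d(c,l(y))+d(l(y),y)\le\lambda(c)/2\}.$$
3. Run $\mathrm{Search}(c,t_c,U^j\cup O_c)$ with a budget of $O(k)$ queries. Cover $c$, and any uncovered points that are returned, with leader $c$.

These rounds make $O(k^2)$ queries.

By (7), $|O_c|\le g$. By (8), the uncovered points of $B_c$ lie in $U^j$. A covered point $y\in B_c$ satisfies
$$d(y,l(y))\le0.07\lambda^*(l(y))\le0.07\cdot\tfrac{1.07}{0.93}\lambda^*(c)\le0.1\lambda(c),$$
so it lies in $O_c$. Hence the set that Search looks for is exactly $B_c$.

**Lemma 12.** Except with probability $0.004+o(1)$, the phase ends with $\Psi\lesssim\mathrm{OPT}$.

*Proof.* Call $x\in S$ *needy* if $\lambda(x)>2000d^*(x)+14\theta$. The other points of $S$ have total weight $O(\mathrm{OPT})$.

For needy $c$, every point of $P_0\cap B(c,t_c)$ has $D\ge D(c)/14\ge\theta$. Thus $B_c=P_0\cap B(c,t_c)$. If $c$ and $x$ are needy points of the same optimal cluster, then
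$$2000\,d(c,x)<\lambda(c)+\lambda(x)\le8\lambda(c)+7d(c,x),$$
and so $x\in B_c$.

*Irregular points.* For each optimal cluster $A$, order $A\cap P_0$ by increasing $d^*$. Call its $i$-th point $c$ *irregular* if some set $B=P_0\cap B(c,r)$ with $|B|\ge i$ has $\|E_B\|>C_0\sqrt{|B|}$.

These sets are fixed, and for each $c$ there is at most one of each size. By Lemma 5(d), the expected number of irregular points is at most
$$k\sum_{i\ge1}\sum_{s\ge i}4e^{-s}<4k.$$
So there are at most $1000k$ of them, except with probability $0.004$.

If the $i$-th point $c$ is needy, then $2d^*(c)\le t_c$, so $B_c$ contains the first $i$ points. Hence every regular needy $c$ satisfies $\|E_{B_c}\|\le C_0\sqrt{|B_c|}$.

*Pieces.* We maintain a partition of the uncovered needy points into pieces. Initially, the regular needy points of each cluster form one *main piece*, and each irregular needy point is a *singleton piece*.

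A round succeeds if $c$ is a singleton piece, or if $c$ lies in a main piece and Search finishes. In the second case, Lemma 8(a) leaves at most $j_0$ points of that piece uncovered, and we turn them into singleton pieces. Both the number of pieces and the number of successful rounds are thus at most $K=(1001+j_0)k$.

*Each round succeeds with constant probability.* Suppose $\Psi$ exceeds a large constant times $\mathrm{OPT}$. With probability at least $1/2$, the point $c$ lies in a piece of weight at least $\Psi/(4K)$. If this is a main piece, it is contained in $B_c$, and (8) gives
$$|B_c|(8\lambda(c))^z\ge\frac\Psi{4K}\ge\frac{|U^j|(\lambda(c)/16)^z}{4K}.$$
Hence $|U^j|/|B_c|=O(k)$.

If $|U^j|\le k/2$, Search finishes in its first step. For each $j$ with $|U^j|>k/2$, Lemma 9 for $P_0$ shows that at most $k^{0.6}$ points $c$ have $B_c$ not quiet for $U^j$. Those among them with $2^j\le\lambda(c)<2^{j+1}$ have $O(k^{-0.4})$ times the weight of $U^j$. Each point lies in at most seven of the sets $U^j$, so such a $c$ is drawn with probability $O(k^{-0.4})$.

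For every other $c$ in a main piece of weight at least $\Psi/(4K)$, Lemma 8(b) applies with $m=|U^j|+g$, by (7). Search then makes $O(k)$ queries in expectation, so it finishes within a suitable budget with probability at least $1/2$. The progress principle completes the proof. ∎

### 5.4 Reduction to $k$ centers

Call the beacon centers, landmarks and leaders *hubs*. There are $O(k)$ hubs, and we query all distances between them.

Let $Y\subseteq S^+$ consist of the hubs and the covered points. Assign each covered point to itself, and each uncovered $x\in S$ to a hub within $\lambda(x)$. Together with the assignment outside $S$, this gives a map $X\to Y$ of cost $O(\mathrm{OPT})$.

It remains to estimate the distances within $Y$. For hubs, redefine $l(y)=y$. Put $s_y=d(y,l(y))$. For $y,v\in Y$ with $s_y\ge s_v$, the known number
$$d'(y,v)=s_y+d(l(y),l(v))+s_v$$
lies between $d(y,v)$ and $d(y,v)+4s_y$. If $d'(y,v)\ge5s_y$, then $d'(y,v)\le5d(y,v)$.

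Otherwise we query the pair exactly. In that case $v$ is within $6t_{l(y)}$ of $l(y)$, so by (7) there are at most $Mg=o(k^2)$ such pairs.

Lemma 4 now gives an $O(1)$-approximation. The total number of edge queries is $O(k^2)$, and the failure probability is $0.004+o(1)<0.01$. This proves Theorem 1. ∎

## 6. Lower bound: proof of Theorem 3

Let $b=k-1$ and $s=\lfloor\ln b/(2\ln(1/\delta))\rfloor$, so that $bs<n$. Arrange $bs$ *hidden* points in $s$ rows of length $b$. Choose a uniformly random partition $\pi$ of these points into $b$ classes, each containing one point from every row. For large $k$, the number of such partitions is
$$(b!)^{s-1}\ge b^{3bs/4}.$$
The remaining points form one further class.

Distances are $1$ within a class and $\alpha n+1$ between classes. Since $\mathrm{OPT}\le n$, an $\alpha$-approximate solution assigns every point within its own class. It has only $k$ centers, so it determines $\pi$.

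On corrupted pairs of hidden points, the adversary swaps the two distance values. It answers truthfully elsewhere. Let $\mathbb P_0$ be the law of $w$ that would result if all hidden points were mutually far. A partition changes the law of fewer than $bs^2/2$ entries, so
$$\Pr[w\mid\pi]\le\delta^{-bs^2/2}\,\mathbb P_0(w)\le b^{bs/4}\,\mathbb P_0(w).$$

Fix the algorithm's coins and the table $w$. A point query reveals only which previously queried class, if any, contains the new point. It therefore has at most $k$ possible outcomes. With $q$ queries, the algorithm can output at most $k^q$ different partitions.

Summing over $w$, its success probability is at most
$$k^q\cdot b^{bs/4}\cdot b^{-3bs/4}=k^q\,b^{-bs/2}.$$
Success probability $1/2$ thus forces $q=\Omega(bs)=\Omega(k\log k)$. ∎

The same instance gives the same lower bound for $k$-center.

## References

- [ADK] A. Aggarwal, A. Deshpande, R. Kannan. Adaptive sampling for $k$-means clustering. APPROX 2009.
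- [AV] D. Arthur, S. Vassilvitskii. $k$-means++: the advantages of careful seeding. SODA 2007.
- [BDJW] M. Bateni, P. Dharangutte, R. Jayaram, C. Wang. Metric clustering and MST with strong and weak distance oracles. COLT 2024. arXiv:2310.15863.
- [B+] V. Braverman, P. Dharangutte, S. H.-C. Jiang, H.-A. Nguyen, C. Wang, Y. Zhang, S. Zhou. Relative error fair clustering in the weak-strong oracle model. arXiv:2506.12287.
- [FJV] Z. Friggstad, M. Jamshidian, A. Vakilian. $k$-Center under weak and strong distance oracles with an application to minimum sum of radii clustering. arXiv:2611.00461.
- [FK] U. Feige, J. Kilian. Heuristics for semirandom graph problems. JCSS, 2001.
- [G+] S. Guha, A. Meyerson, N. Mishra, R. Motwani, L. O'Callaghan. Clustering data streams: theory and practice. IEEE TKDE, 2003.
- [GT] A. Gupta, K. Tangwongsan. Simpler analyses of local search algorithms for facility location. arXiv:0809.2554.
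- [GV] O. Guédon, R. Vershynin. Community detection in sparse networks via Grothendieck's inequality. Probab. Theory Related Fields, 2016.
- [LS] M. Langberg, L. Schulman. Universal $\varepsilon$-approximators for integrals. SODA 2010.
- [MP] R. Mettu, C. G. Plaxton. Optimal time bounds for approximate clustering. Machine Learning, 2004.
- [PBJ] P. Pradhan, A. Bhattacharya, R. Jaiswal. Improved algorithms for clustering with noisy distance oracles. AISTATS 2026. arXiv:2602.18389.
- [TZ] M. Thorup, U. Zwick. Approximate distance oracles. JACM, 2005.
- [V] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
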